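\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\rto}{\R^{2,1}}
\newcommand{\Ein}{\operatorname{Ein}_3}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\CP}{\mathcal C}
\newcommand{\HS}{\mathcal H}
\newcommand{\Qd}{\mathcal Q}
\newcommand{\conf}[1]{\overline{#1}}

\begin{document}

\title[Disjoint crooked surfaces]{Disjoint crooked surfaces in the Einstein Universe: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charette, Francoeur and Lareau-Dussault showed that two crooked surfaces with consistently oriented directors become disjoint when they are moved by one allowable pair of translations at the origin and by another at infinity. We give a short, self-contained proof: the three hypotheses force the homogeneous coordinates of a common point to vanish in turn. The argument also applies to closed halfspaces and extends to asymptotic directors. As an application, we recover their results on Schottky groups.
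\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the construction of disjoint {\em crooked surfaces} in the 3-dimensional Einstein Universe. Such surfaces are the walls of fundamental domains for free groups of conformal Lorentzian transformations.

They come from affine geometry. After Margulis~\cite{Ma} found proper affine actions of non-abelian free groups, Drumm~\cite{D} built fundamental domains for such actions out of {\em crooked planes}. Drumm and Goldman~\cite{DG} determined when two crooked planes are disjoint, and Burelle, Charette, Drumm and Goldman~\cite{BCDG} recast the criterion in terms of halfspaces. Frances~\cite{F03} took the closures of crooked planes in the Einstein Universe. These closures all share a point at infinity. The main theorem of Charette, Francoeur and Lareau-Dussault~\cite[Theorem~4.4]{CFL} says that a second pair of translations, conjugated by an inversion, removes this last intersection.

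The proof in~\cite{CFL} works with the regions bounded by the surfaces. It needs to know that a crooked surface separates the Einstein Universe, that the inversion preserves each side, and where the closures of two sides meet. It also quotes the disjointness theorem of~\cite{BCDG}. Later, Burelle, Charette, Francoeur and Goldman~\cite{BCFG} found a criterion for arbitrary pairs of crooked surfaces, using the topology of intersections of Einstein tori and the identification of the Einstein Universe with a Lagrangian Grassmannian. The crooked Schottky groups of Burelle and Kassel, described in~\cite{Ka}, are also constructed in the symplectic setting, from projective simplices. These approaches are more general, but to get the theorem of~\cite{CFL} from them one must still pass to the symplectic model and verify their inequalities there.

Our proof uses none of these results. Write a point of the Einstein Universe as $(s:v:t)$, where $v\in\rto$ and $v\cdot v=st$. The inversion exchanges $s$ and $t$, so the only difficulty is one of sign: a crooked halfspace is not symmetric under $v\mapsto -v$, and normalizing $s\geq0$ is not the same as normalizing $t\geq 0$. But the two normalizations can disagree only if $v\cdot v\leq 0$, and on such vectors a crooked halfspace {\em is} symmetric. With this observation, the three hypotheses of the theorem give $t=0$, $v=0$ and $s=0$ at any common point.

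The construction itself belongs to~\cite{CFL}, and the coordinates are those of~\cite{BCDGM}. The affine facts in Section~\ref{sec:crooked} are contained, explicitly or implicitly, in~\cite{D,DG,BCDG}; we prove what we need. Our contribution is the sign argument and the elimination that follows it.

Section~\ref{sec:einstein} fixes coordinates and Section~\ref{sec:crooked} recalls the definitions. The main result is Theorem~\ref{thm:main}, in Section~\ref{sec:disjoint}. Its proof depends only on Lemmas~\ref{lem:H}, \ref{lem:affine} and~\ref{lem:sign}, each a few lines long. Everything after it is supplementary: we give examples, treat asymptotic directors and, in Section~\ref{sec:schottky}, return to the Schottky groups of~\cite{CFL}.

\section{Einstein Universe}\label{sec:einstein}

Let $\rto$ be an oriented and time-oriented Lorentzian vector space of dimension three, with inner product $v\cdot w$. We identify it with Minkowski spacetime by choosing an origin. Give $\R\times\rto\times\R$ the quadratic form $v\cdot v-st$, of signature $(3,2)$. The {\em Einstein Universe} is the projective quadric
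\[
\Ein=\{(s:v:t)\mid v\cdot v=st\},
\]
on which $\SO(3,2)$ acts. A {\em photon} is a projective line contained in $\Ein$. The map
\[
\iota(v)=(1:v:v\cdot v)
\]
is a homeomorphism from $\rto$ onto the dense open set $\{s\neq0\}$. (In the coordinates of~\cite{CFL}, $s=x_5+x_1$, $v=(x_2,x_3,x_4)$ and $t=x_5-x_1$.)

The translation by $z\in\rto$ and the inversion act on $\Ein$ by
\begin{align*}
\tau_z(s:v:t)&=(s:v+sz:t+2\,v\cdot z+s\,z\cdot z),\\
\rho(s:v:t)&=(t:v:s).
\end{align*}
Set $\sigma_z=\rho\tau_z\rho$, so that
\begin{equation}\label{eq:sigma}
\sigma_z(s:v:t)=(s+2\,v\cdot z+t\,z\cdot z:v+tz:t).
\end{equation}
This map fixes $\iota(0)=(1:0:0)$, and its inverse is $\sigma_{-z}$.

\section{Crooked surfaces}\label{sec:crooked}

\subsection{Crooked planes and halfspaces}

Let $u\in\rto$ be spacelike, scaled so that $u\cdot u=1$. Choose future-pointing null vectors $u^-,u^+\in u^\perp$ such that $(u,u^-,u^+)$ is a positively oriented basis and $u^-\cdot u^+=-1/2$. We use the coordinates
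\[
v=au+bu^-+cu^+,\qquad v\cdot v=a^2-bc.
\]

\begin{defn}
The {\em crooked plane}, {\em stem quadrant} and {\em closed crooked halfspace} with vertex $0$ and director $u$ are
\begin{align*}
\CP(u)&=\{a=0,\ bc\geq0\}\cup\{a\geq0,\ b=0\}\cup\{a\leq0,\ c=0\},\\
\Qd(u)&=\{a=0,\ b\geq0\geq c\},\\
\HS(u)&=\{a\geq0,\ b\geq0\}\cup\{a\leq0,\ c\leq0\}.
\end{align*}
The three pieces of $\CP(u)$ are its {\em stem} and its two {\em wings}. The crooked plane with vertex $z$ is $z+\CP(u)$.
\end{defn}

These are the objects of~\cite[\S3]{CFL}, written in coordinates as in~\cite[\S3]{BCDG}. Indeed, the two components of the complement of $\CP(u)$ are
\[
\{a,b>0\}\cup\{b>0>c\}\cup\{a,c<0\}
\]
and its image under $(a,b,c)\mapsto(a,-b,-c)$. The first contains the relative interior of $\Qd(u)$ and has closure $\HS(u)$. Note that $\HS(u)$ contains $\CP(u)$ and is invariant under positive scalars.

\begin{lemma}\label{lem:H}
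Let $v\in\HS(u)$.
\begin{enumerate}
\item If $q\in\Qd(u)$, then $v+q\in\HS(u)$.
\item If $v\cdot v\leq0$, then $-v\in\HS(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adding $q$ fixes $a$, does not decrease $b$ and does not increase $c$.

(2) Here $bc\geq a^2$. If $a=0$, then $-v$ lies in the stem. Otherwise $bc>0$, and membership in $\HS(u)$ means that $a,b,c$ all have the same sign. This condition is unchanged by $v\mapsto-v$.
\end{proof}

\subsection{Allowable pairs}

Given directors $u_i$, write $\HS_i=\HS(u_i)$ and $\Qd_i=\Qd(u_i)$. Set $e_i=u_i^--u_i^+$, so that $e_i\in\Qd_i$ and $-e_i\notin\HS_i$.

\begin{defn}[{\cite[\S3.2]{CFL}}]\label{def:allow}
The directors $u_1,u_2$ are {\em consistently oriented} if $\HS_1\cap\HS_2=\{0\}$. A pair $(z_1,z_2)\in\Qd_1\times\Qd_2$ is {\em allowable} if $z_1-z_2$ lies in the interior of $\Qd_1-\Qd_2$.
\end{defn}

\begin{lemma}\label{lem:affine}
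If $u_1,u_2$ are consistently oriented and $(z_1,z_2)$ is allowable, then $(z_1+\HS_1)\cap(z_2+\HS_2)=\emptyset$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ we can write $z_1-z_2=\varepsilon e_1+q_1-q_2$ with $q_i\in\Qd_i$. If $z_1+h_1=z_2+h_2$ with $h_i\in\HS_i$, then
\[
\varepsilon e_1+q_1+h_1=q_2+h_2 .
\]
By Lemma~\ref{lem:H}(1), this vector lies in $\HS_1\cap\HS_2$, so it is zero. Hence $-\varepsilon e_1=q_1+h_1\in\HS_1$, which is false.
\end{proof}

\subsection{Conformal compactifications}

For $X\subset\rto$, let $\conf X$ denote the closure of $\iota(X)$ in $\Ein$. Since $\iota$ is an embedding,
\begin{equation}\label{eq:closed}
\iota^{-1}\bigl(\conf X\bigr)=X\quad\text{whenever $X$ is closed.}
\end{equation}

\begin{defn}
A {\em crooked surface} is the image of a compactified crooked plane $\conf{z+\CP(u)}$ under an element of $\SO(3,2)$.
\end{defn}

\section{Why the crooked surfaces are disjoint}\label{sec:disjoint}

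\subsection{Step one: fix the sign}

\begin{lemma}\label{lem:sign}
If $(s:v:t)\in\conf{\HS(u)}$ and $t\geq0$, then $v\in\HS(u)$.
\end{lemma}

\begin{proof}
The points of $\Ein$ with a representative in the closed cone $[0,\infty)\times\HS(u)\times\R$ form a closed set. This set contains $\iota(\HS(u))$, hence $\conf{\HS(u)}$. So either $v\in\HS(u)$, or else $s\leq0$ and $-v\in\HS(u)$. In the second case $v\cdot v=st\leq0$, and Lemma~\ref{lem:H}(2) gives $v\in\HS(u)$ again.
\end{proof}

\subsection{Step two: eliminate the coordinates}

The second assertion below is~\cite[Theorem~4.4]{CFL}.

\begin{thm}\label{thm:main}
Let $u_1,u_2$ be consistently oriented, and let $(z_1,z_2)$ and $(z_1',z_2')$ be allowable pairs. Then the two compact sets
\[
\sigma_{z_i'}\bigl(\conf{z_i+\HS_i}\bigr),\qquad i=1,2,
\]
are disjoint. In particular, so are the two crooked surfaces
\[
\rho\tau_{z_i'}\rho\,\bigl(\conf{z_i+\CP(u_i)}\bigr),\qquad i=1,2.
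\]
\end{thm}

\begin{proof}
Suppose that $p=(s:v:t)$ lies in both compact sets, and choose the representative so that $t\geq0$. By~\eqref{eq:sigma} and Lemma~\ref{lem:H}(1),
\[
\sigma_{-z_i'}(p)=(\,*:v-tz_i':t)\in\conf{z_i+\HS_i}\subset\conf{\HS_i}.
\]
Lemma~\ref{lem:sign} therefore gives
\[
v-tz_i'\in\HS_i,\qquad i=1,2.
\]
\begin{itemize}
\item If $t>0$, then $v/t$ lies in both sets $z_i'+\HS_i$, contrary to Lemma~\ref{lem:affine}. So $t=0$.
\item Now $v\in\HS_1\cap\HS_2$. So $v=0$.
\item If $s\neq0$, then $p=\iota(0)$, which is fixed by $\sigma_{-z_i'}$. By~\eqref{eq:closed}, $0$ lies in both sets $z_i+\HS_i$, contrary to Lemma~\ref{lem:affine}. So $s=0$.
\end{itemize}
But homogeneous coordinates cannot all vanish.
\end{proof}

\begin{rem}\label{rem:weak}
Allowability was used only through the condition $z_i\in\Qd_i$ and the conclusion of Lemma~\ref{lem:affine}.
\end{rem}

\subsection{An example}

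\begin{cor}\label{cor:many}
There are directors $u_k$, $k\in\mathbb Z$, for which the sets $\sigma_{e_k}\tau_{e_k}\bigl(\conf{\HS_k}\bigr)$ are pairwise disjoint. In particular, $\Ein$ contains infinitely many pairwise disjoint crooked surfaces.
\end{cor}

\begin{proof}
It suffices to find pairwise consistently oriented $u_k$. The sets $e_k+\HS_k\subset\HS_k\setminus\{0\}$ are then pairwise disjoint, and Remark~\ref{rem:weak} applies.

Fix a director $u$. To $v=(a,b,c)$ associate the symmetric polynomial $F_v(x,y)=A+B(x+y)+Cxy$ with
\[
F_v(0,0)=b,\qquad F_v(0,1)=-a,\qquad F_v(1,1)=c.
\]
Then $v\cdot v=B^2-AC$, so translating both variables by the same amount defines a one-parameter subgroup of $\SO^0(2,1)$. Let $u_k$ be given by $F_{u_k}(x,y)=F_u(x-2k,y-2k)$. By the definition of $\HS(u)$, we have $v\in\HS_k$ exactly when
\[
F_v(x_k,2k)\geq0\geq F_v(x_k,2k+1)\quad\text{for some }x_k\in\{2k,2k+1\}.
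\]
Let $v\in\HS_j\cap\HS_k$ with $j<k$. The affine function $F_v(x_j,\cdot)$ is either identically zero or negative at $x_k$. Likewise, $F_v(x_k,\cdot)$ is either identically zero or positive at $x_j$. Since $F_v$ is symmetric, both are identically zero. Hence $F_v=0$ and $v=0$.
\end{proof}

\subsection{Asymptotic directors}

Definition~\ref{def:allow} excludes a limiting position which is admitted in~\cite{BCDG} and mentioned in~\cite[\S3.2]{CFL}. In that position, $u_1$ and $u_2$ define disjoint hyperbolic halfplanes with asymptotic boundaries; equivalently, $u_1+u_2$ is a future-pointing null vector. The two crooked planes then share a whole wing. The elimination still works, with one more case.

\begin{prop}
Theorem~\ref{thm:main} also holds for unit spacelike vectors $u_1,u_2$ whose sum is a future-pointing null vector.
\end{prop}

\begin{proof}
Write $u_1+u_2=2n$. The $u_i$ lie in $n^\perp$, on opposite sides of $\R n$. Exchanging the indices if necessary, we may take $u_1^+=u_2^-=n$ and $u_2^+=u_1^--u_1+n$. A vector with coordinates $(a,b,c)$ for $u_1$ has coordinates $(-a-b,\,2a+b+c,\,b)$ for $u_2$. Thus
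\[
\HS_2=\{a+b\leq0\leq2a+b+c\}\cup\{b\leq0\leq a+b\}.
\]
Intersecting each piece with each piece of $\HS_1$ shows that $\HS_1\cap\HS_2$ lies in the wing $W=\{a\geq0,\ b=0\}$.

We first check the conclusion of Lemma~\ref{lem:affine}. If it failed, then writing $z_1-z_2=\varepsilon(e_1-e_2)+q_1-q_2$ would give a vector
\[
w\in(\varepsilon e_1+\HS_1)\cap(\varepsilon e_2+\HS_2)\subset W.
\]
The conditions $w\in W$ and $w-\varepsilon e_1\in\HS_1$ force $w=cn$ with $c<0$. But then $w-\varepsilon e_2$ has coordinates $(0,c-\varepsilon,\varepsilon)$ for $u_2$, so it is not in $\HS_2$.

The proof of Theorem~\ref{thm:main} now shows that a common point has $t=0$ and $v\in W\setminus\{0\}$. Since $v\cdot v=st=0$, we may rescale so that $v=n$. Therefore
\[
(s_i:n:0)\in\conf{z_i+\HS_i},\qquad\text{where }s_i=s-2\,n\cdot z_i'.
\]
The cone $\Qd_1-\Qd_2$ is generated by the basis $u_1^-,-n,u_2^+$. Allowability thus makes the $u_1^-$-coordinates of $z_1,z_1'$ positive and the $u_2^+$-coordinates of $z_2,z_2'$ negative. In particular $s_1>s>s_2$, so $s_1>0$ or $s_2<0$. For the corresponding index $i$, the vector $n/s_i-z_i$ lies in $\HS_i$ by~\eqref{eq:closed}. Yet its coordinates for $u_i$ satisfy $b<0<c$, a contradiction.
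\end{proof}

\section{Schottky groups}\label{sec:schottky}

To speak of fundamental domains we do need the two sides of a crooked surface. The separation theorem of~\cite{CFL} also follows from Lemma~\ref{lem:sign}.

\begin{lemma}\label{lem:sides}
The complement of $\conf{\CP(u)}$ has two components $U(\pm u)$, with closures $\conf{\HS(\pm u)}$. Each component contains a photon.
\end{lemma}

\begin{proof}
The halfspaces $\HS(\pm u)$ cover $\rto$ and meet in $\CP(u)$, so their compactifications cover $\Ein$. Suppose that $(0:v:t)$ lies in both compactifications, with $t\geq0$. By Lemma~\ref{lem:sign}, $v\in\CP(u)$. Since $v\cdot v=0$, it follows that $v\in\R u^+\cup\R u^-$. All such points belong to $\conf{\CP(u)}$, because null rays in the stem converge to $(0:u^\pm:r)$ for every $r\in\R$. Hence $\conf{\HS(u)}\cap\conf{\HS(-u)}=\conf{\CP(u)}$.

The complement of $\conf{\CP(u)}$ is therefore the disjoint union of the open sets $U(\pm u)=\Ein\setminus\conf{\HS(\mp u)}$. The image of the interior of $\HS(u)$ is connected, lies in $U(u)$ and is dense in $\conf{\HS(u)}$. The same holds for $-u$, which proves the first assertion.

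The null line $(a,b,c)=(r,r+1,r-1)$ lies in the interior of $\HS(u)$, and its point at infinity is not on $\conf{\CP(u)}$. Its compactification is a photon in $U(u)$. Again, the same argument applies to $-u$.
\end{proof}

\begin{defn}[{\cite[\S5]{CFL}}]
A group $\Gamma=\langle\eta_1,\dots,\eta_m\rangle<\SO(3,2)$ has a {\em crooked Schottky domain} if there are $2m$ sides $U_i^\pm$ of crooked surfaces, with pairwise disjoint closures, such that $\eta_i(U_i^-)=\Ein\setminus\cl(U_i^+)$ for all $i$.
\end{defn}

Such groups exist for every $m$. Take the directors of Corollary~\ref{cor:many}, set $g_k=\sigma_{e_k}\tau_{e_k}$, and choose $\gamma_i\in\SO^0(2,1)$ with $\gamma_iu_{-i}=-u_i$. Letting $\gamma_i$ act on the coordinate $v$, we may take
\[
U_i^\pm=g_{\pm i}\,U(u_{\pm i}),\qquad\eta_i=g_i\gamma_ig_{-i}^{-1},\qquad 1\leq i\leq m.
\]
By ping-pong, the $\eta_i$ freely generate a discrete group.

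\subsection{Distortion}

Write $\gamma\in\SO(3,2)$ in a Cartan decomposition $KAK$. Its factor in $A$ has eigenvalues $e^{\pm\lambda},e^{\pm\mu},1$, where $\lambda\geq\mu=\mu(\gamma)\geq0$. A divergent sequence has {\em bounded distortion}, in the sense of Frances~\cite{F05}, only if $\mu$ stays bounded along it. Theorem~5.3 of~\cite{CFL} rules out such sequences in a group with a crooked Schottky domain.

We prove a quantitative form of that statement. The method is the invariant multicone argument of~\cite{BG,BPS}, with contraction of the Hilbert metric as in~\cite{Bi}. For the groups of Burelle and Kassel, ping-pong in projective space is the starting point~\cite{Ka}.

Here, and only here, we use the standard local isomorphism of $\SO(3,2)$ with $\operatorname{Sp}(4,\R)$; see~\cite[\S\S5--6]{BCDGM}. It identifies the space of photons with $\R\mathrm P^3$, on which $\SO(3,2)$ acts projectively. The photons meeting a given photon form a projective plane. For a Euclidean structure on $\R^4$ adapted to $K$, the element $\gamma$ is represented by a matrix with singular values $e^{(\pm\lambda\pm\mu)/2}$. The ratio of the two largest is thus $e^{\mu}$.

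\begin{thm}
If $\Gamma$ has a crooked Schottky domain, then there are $\delta,M>0$ such that $\mu(\gamma)\geq\delta k-M$ for every reduced word $\gamma$ of length $k$. In particular, no sequence in $\Gamma$ has bounded distortion.
\end{thm}

\begin{proof}
For a letter $\alpha=\eta_i^{\pm1}$, let $P_\alpha\subset\R\mathrm P^3$ be the open set of photons contained in $U_i^\pm$. It is nonempty by Lemma~\ref{lem:sides}; choose $x_\alpha\in P_\alpha$. No photon in $\cl(P_\alpha)$ meets $x_{\alpha^{-1}}$, so $P_\alpha$ is bounded in an affine chart. The Schottky condition gives
\[
\alpha\bigl(\cl(P_\beta)\bigr)\subset P_\alpha\qquad\text{for }\beta\neq\alpha^{-1}.
\]

Let $P$ be a bounded open set in an affine chart and $\xi\neq0$ a tangent vector at $x\in P$. Let $(-r_-,r_+)$ be the component of $0$ in $\{r\mid x+r\xi\in P\}$, and set
\[
|\xi|_P=1/r_-+1/r_+.
\]
This is the infinitesimal cross-ratio metric of a segment, so it is projectively invariant. It is bounded below by a positive multiple of the round norm, and is comparable to that norm at any fixed point of $P$. If $P'$ is open and $\cl(P')\subset P$, then $|\xi|_P\leq\kappa|\xi|_{P'}$ on $P'$ for some $\kappa<1$. Indeed, for Euclidean unit vectors $\xi$, the numbers $r_\pm$ are bounded above and increase by at least a fixed positive amount when $P'$ is replaced by $P$.

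Hence a single $\kappa<1$ is a contraction factor for all the maps $\alpha:P_\beta\to P_\alpha$ with $\beta\neq\alpha^{-1}$. If $\gamma$ is a reduced word of length $k$ with last letter $\beta$, its derivative at $x_\beta$ therefore has round norm at most $L\kappa^k$, where $L$ is independent of $\gamma$.

On the other hand, represent $\gamma$ by a matrix $g$ and $x_\beta$ by a unit vector $x$. In the plane spanned by the two most expanded singular directions of $g$, choose a unit vector $y$ with $gy\perp gx$. At $r=0$, the curve $[x+ry]$ has speed at most $1$, while its image has speed $\|gy\|/\|gx\|\geq e^{-\mu(\gamma)}$. Thus $e^{-\mu(\gamma)}\leq L\kappa^k$, and the estimate follows by taking logarithms.
\end{proof}

\end{document}
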